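# Collision-induced frequency shifts of out-of-phase bright solitons and soliton molecules in three dimensions

Claude

*Autonomous unpublished manuscript*

**Abstract.** Two bright matter-wave solitons that collide repeatedly in a harmonic trap oscillate faster than the trap. The particle model used to predict this shift is one-dimensional, and it fails for out-of-phase soliton molecules. We derive the shift for slow out-of-phase collisions from the three-dimensional Gross–Pitaevskii equation, with a proof. One formula covers the range from molecules to widely separated solitons, and its relative error vanishes as a power of the ratio of axial to radial trap frequencies. The pair never collapses. For suitably prepared states, the formula holds for more collisions than any fixed inverse power of that ratio.

---

Bright solitons have been made in lithium and rubidium condensates [1], and the Rice group has followed a pair of them through repeated collisions in a harmonic trap [2]. Each collision displaces the solitons and so raises their oscillation frequency. The experiment also found that in-phase collisions can cause collapse while out-of-phase pairs survive, as three-dimensional (3D) simulations had indicated [3].

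Martin [4] computed the shift from a one-dimensional (1D) particle model [5] and predicted soliton molecules in weaker traps. The simulations in Ref. [4] showed that the model fails for out-of-phase molecules, and that 3D corrections can change a molecule's frequency substantially. A theory of molecules including both the trap and the 3D geometry was left open.

The closest rigorous results concern other settings. Holmer and Lin [6] followed one interaction of two 1D solitons without a trap. Moutinho [7] proved that one slow out-of-phase collision in 1D is almost elastic, also without a trap. Bambusi and Maspero [8] controlled a single soliton for superpolynomial times, in a decaying potential from which radiation can escape. In a trap the radiation returns, and in 3D there is no integrability to prevent its production.

In this Letter we obtain the frequency of a slow out-of-phase pair directly from the 3D equation, including the molecular regime. We prove that the pair persists for all time, and that every period agrees with our formula over a very large number of collisions. The radiation is controlled by an almost conserved quasiparticle number, so we need no dispersive estimate and no nonresonance condition.

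We use units in which $\hbar$, the atomic mass and the radial trap frequency are 1. The Gross–Pitaevskii equation (GPE) with attractive interactions is

$$
i\partial_t\psi=H\psi-|\psi|^2\psi,\qquad H=-\tfrac12\partial_x^2+H_\perp+\tfrac12\omega^2x^2 . \tag{1}
$$

Here $y\in\mathbb R^2$ is the transverse coordinate, $H_\perp=\frac12(-\Delta_y+|y|^2)$, and $\omega\ll1$ is the axial frequency. The $L^2$ norm is $\|\psi\|^2=4\pi N|a_s|/a_r$, for $N$ atoms with scattering length $a_s$ and radial oscillator length $a_r$. We write $\chi(y)$ for the normalised ground state of $H_\perp$.

At $\omega=0$ a soliton is a positive decaying solution, even in $x$, of

$$
\left(-\tfrac12\partial_x^2+H_\perp-1+\tfrac12k^2\right)Q_k=Q_k^3,\qquad M(k)=\|Q_k\|^2 . \tag{2}
$$

We fix $k=\kappa$, write $Q=Q_\kappa$ and $M=M(\kappa)$, and impose the usual Vakhitov–Kolokolov stability condition.

**(S)** The operator $-\frac12\partial_x^2+H_\perp-1+\frac12\kappa^2-3Q^2$ has one negative eigenvalue, its kernel is spanned by $\partial_xQ$, and $M'(\kappa)>0$.

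We verify (S) for all small $\kappa$ at the end (see also Refs. [9]). Our results apply to any soliton that satisfies it. The soliton's tail is

$$
Q\simeq c_Q\,e^{-\kappa|x|}\chi(y),\qquad c_Q=\frac1\kappa\int e^{\kappa x}\chi\,Q^3 . \tag{3}
$$

In Refs. [4,5] the solitons attract through a $\mathrm{sech}^2$ potential, whatever their relative phase. We show that out-of-phase solitons at $x=\pm a$ instead obey

$$
\ddot a=-U'(a),\qquad U(a)=\tfrac12\omega^2a^2+Be^{-2\kappa a},\qquad B=\frac{\kappa c_Q^2}{M}. \tag{4}
$$

In the 1D limit $B=2\kappa^2$. Equation (4) then combines the force of Karpman, Solov'ev and Gordon [10] with the trap, and is a case of the perturbed Toda chain derived formally by Gerdjikov *et al.* [11]. Our contribution is to establish it in 3D, with an error smaller than the shift itself, over many collisions.

Put $\ell=\ln(1/\omega)$. The potential $U$ has its minimum at $a_*\sim\ell/\kappa$, where $\omega^2a_*=2\kappa Be^{-2\kappa a_*}$. An orbit with outer turning point $a_0>a_*$ has an inner turning point $b_0<a_*$, with $U(b_0)=U(a_0)$. The time between collisions and the oscillation frequency are

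$$
T=2\int_{b_0}^{a_0}\frac{da}{\sqrt{2[U(a_0)-U(a)]}},\qquad \Omega=\frac\pi T . \tag{5}
$$

There are two collisions per oscillation, so the shift is $\Delta\omega=\Omega-\omega$. Start Eq. (4) at $b_0$, multiply by $\sin\omega t$ and integrate to $T/2$. This gives the equivalent form

$$
\frac\Omega\omega=\frac{\pi}{2\arccos(a_w/a_0)},\qquad a_w=b_0-2\kappa B\int_0^{T/2}e^{-2\kappa a(t)}\frac{\sin\omega t}{\omega}\,dt . \tag{6}
$$

Each soliton therefore has the period of a particle bouncing off a hard wall at $a_w$.

The formula has two simple limits. As $a_0\to a_*$, the pair is a molecule vibrating at frequency

$$
2\Omega=\omega\sqrt{1+2\kappa a_*}. \tag{7}
$$

The relative shift then grows without bound as the trap is weakened. As $a_0-a_*\to\infty$, we show below that

$$
a_w=\frac1{2\kappa}\ln\frac{B}{2\omega^2(a_0^2-a_*^2)}+o(1). \tag{8}
$$

For $a_0\gg\ell$ this gives $\Delta\omega/\omega\simeq(\pi\kappa a_0)^{-1}\ln[B/(2\omega^2a_0^2)]$. This has the logarithmic form of the large-separation result of Ref. [4], with 3D values of $\kappa$ and $B$.

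For comparison with Ref. [4], take its lithium parameters and 3 Hz trap, and use the 1D values $\kappa\approx0.355$ and $B=2\kappa^2$. Then $2\kappa a_*\approx5.2$. The equilibrium separation is about 35 μm and the molecule vibrates at about 7.5 Hz. Solitons released 26 μm apart should first move outwards, consistent with the repulsion reported there.

We now state how accurately Eq. (5) describes the GPE. Let $\|u\|_\Sigma=\|H^{1/2}u\|$ be the norm of the energy space $\Sigma$, and let $P_a=Q(x-a,y)-Q(x+a,y)$. Constants implied by $\lesssim$ and $O$ are independent of $\omega$, $a_0$ and $\eta$.

**Theorem.** *Assume (S), and fix $0<\delta<1$, $d>0$ and $p\ge2$. There are $\gamma,c_0>0$ such that the following holds for all sufficiently small $\omega$. Let*

$$
a_*+d\le a_0\le\omega^{\delta-1},\qquad \epsilon=\omega a_0 .
$$

*There is a state $\Psi_*$, odd in $x$, with $\|\Psi_*-P_{a_0}\|_\Sigma\lesssim\omega^2\ell$ and the following property. Suppose $\psi(0)$ is odd in $x$ and $\|\psi(0)-\Psi_*\|_\Sigma\le\eta$, where $\omega^p\le\eta\le\omega^2\ell^2$.*

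*(a) The solution of Eq. (1) exists for all time. There are $C^1$ functions $\alpha(t)$ and $a(t)\ge\kappa^{-1}\ln(\sqrt B/\epsilon)$ such that $\|\psi(t)-e^{i\alpha(t)}P_{a(t)}\|_\Sigma\lesssim\epsilon$ for all $t$.*

*(b) For $0\le t\le t_\eta=c_0\,\eta^{-4/7}\epsilon^{-3/7}$, the function $a(t)$ oscillates between $b_0$ and $a_0$, up to errors $O(\omega^\gamma)$. The successive times $t_j$ at which it decreases through $a_*$ satisfy*

$$
t_{j+1}-t_j=T+O\!\left(\frac{\omega^\gamma}{\epsilon}\right),\qquad \frac{\pi}{t_{j+1}-t_j}-\omega=\Delta\omega\,\bigl[1+O(\omega^\gamma)\bigr]. \tag{9}
$$

For the plain superposition $P_{a_0}$, part (b) covers at least of order $(\omega\ell)^{-4/7}a_0^{-3/7}$ collisions, a number that diverges as $\omega\to0$. For the prepared state $\Psi_*$, it covers at least of order $\omega^{1-4p/7}$ collisions, where $p$ may be chosen as large as we like.

The proof has seven steps. We use the real inner product $\langle u,w\rangle=\mathrm{Re}\int\bar uw$, and put $J=-i$, $\mu=1-\kappa^2/2$ and $u=e^{i\mu t}\psi$. Then

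$$
\dot u=F(u)=J\mathcal E'(u),\qquad \mathcal E(u)=\tfrac12\langle(H-\mu)u,u\rangle-\tfrac14\int|u|^4 .
$$

This equation is locally well posed in $\Sigma$, conserves $\mathcal E$ and $\|u\|$, and can be continued while $\|u\|_\Sigma$ stays bounded [12]. It preserves oddness, so all operators below act on odd functions unless they refer to a single soliton.

Let $\Sigma^2$ be the domain of $H$, with norm $\|Hu\|$. Integration by parts gives $\|\Delta u\|\lesssim\|Hu\|$, so $\Sigma^2\subset L^\infty$ uniformly in $\omega$.

*Step 1: tails and notation.* Equation (2) is equivalent to $Q_k=\Lambda^{-1}e^{-\Lambda|x|}*Q_k^3$, with $\Lambda^2=k^2+2(H_\perp-1)$. By Mehler's formula, $e^{-t(H_\perp-1)}$ has norm at most 2 on both $L^2_y$ and $L^\infty_y$. The convolution kernel is thus bounded by $(2/k)e^{-k|x|}$ on both spaces. Iterating the equation and its derivatives gives, in both norms,

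$$
\|\partial_k^j\partial_x^lQ_k(x,\cdot)\|\lesssim(1+|x|)^je^{-k|x|}. \tag{10}
$$

On the complement of $\chi$ we have $\Lambda^2\ge k^2+2$. Hence Eq. (3) and its $x$ derivative hold in $L^2_y$ with error $O(e^{-\kappa'|x|})$, for some $\kappa'\in(\kappa,2\kappa)$.

Fix $\gamma>0$ with $2\gamma<\min\{\delta,\ 2\delta(\kappa'/\kappa-1),\ 1/2\}$, and put

$$
\sigma=\omega^{2\gamma},\qquad \nu=\omega^{4p},\qquad \rho(a)=\omega^2+e^{-2\kappa a}.
$$

Since $\epsilon\le\omega^\delta$, we have $\epsilon\ell^j\le\sigma$ for each fixed $j$ and small $\omega$. The parameters $z=(\theta,k,a,v)$ range over

$$
D=\{\,|k-\kappa|<\epsilon,\quad |v|<2\epsilon,\quad \omega a<2\epsilon,\quad Be^{-2\kappa a}<\epsilon^2\,\}.
$$

On $D$ we have $\rho\lesssim\epsilon^2$ and $a^je^{-2ka}\lesssim\ell^j\rho$. The second bound follows by treating $a\le2\ell/\kappa$ and $a>2\ell/\kappa$ separately.

A function on $D$ is said to lie in $\mathcal O(\beta)$ if it is $O(\beta)$ together with all its derivatives in $\partial_\theta$, $\epsilon\partial_k$, $\partial_a$ and $\epsilon\partial_v$.

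*Step 2: an almost invariant family of pairs.* Let $\mathsf R$ be reflection in $x$, and define

$$
\phi=e^{i\theta+iv(x-a)}Q_k(x-a,y),\qquad \Psi_0=\phi-\mathsf R\phi .
$$

Direct substitution gives

$$
F(\phi)=f_0\cdot\partial_z\phi-\tfrac i2\omega^2(x-a)^2\phi,\qquad f_0=\left(\tfrac12(v^2-\omega^2a^2+k^2-\kappa^2),\ 0,\ v,\ -\omega^2a\right).
$$

By Eq. (10), the cubic cross terms between $\phi$ and $\mathsf R\phi$ lie in $\mathcal O(\rho)$ in $L^2$. So does the residual $r_0=F(\Psi_0)-f_0\cdot\partial_z\Psi_0$.

Under (S), the Hessian $\mathcal E''(Q)$ at $\omega=0$ is bounded below by a positive multiple of $\|w\|^2$ on functions orthogonal to $Q$, $xQ$, $i\partial_kQ$ and $i\partial_xQ$. This is Weinstein's coercivity argument [13].

To apply it to an odd $w$, restrict $w$ to $x>0$ and extend it by zero. The extension lies in $\Sigma$, because $w$ vanishes at $x=0$. On $x>0$, the function $\Psi_0$ and its parameter derivatives differ by $o(1)$ from those of one soliton at rest, and the axial potential is nonnegative. Therefore

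$$
\langle\mathcal E''(\Psi_0)w,w\rangle\gtrsim\|w\|_\Sigma^2\quad\text{if }\langle J\partial_j\Psi_0,w\rangle=0\text{ for all }j. \tag{11}
$$

The matrix $\langle J\partial_j\Psi_0,\partial_l\Psi_0\rangle$ is uniformly invertible, since its limiting nonzero entries are $\pm M'(\kappa)$ and $\pm M$.

We improve $\Psi_0$ by a slow-manifold iteration [14], whose first step parallels Ref. [6]. Suppose that $\Psi_n-\Psi_0\in\mathcal O(\rho)$ in $\Sigma^2$, that $f_n-f_0\in\mathcal O(\rho)$, and that

$$
r_n=F(\Psi_n)-f_n\cdot\partial_z\Psi_n\in\mathcal O(\epsilon^n\rho)\quad\text{in }L^2 .
$$

The derivative $f_n\cdot\partial_z$ then maps $\mathcal O(\beta)$ into $\mathcal O(\epsilon\beta)$. Solve

$$
J\mathcal E''(\Psi_0)\xi-g\cdot\partial_z\Psi_0=-r_n,\qquad \langle J\partial_j\Psi_0,\xi\rangle=0 .
$$

By Eq. (11) and the Lax–Milgram lemma, this system has a uniformly bounded solution operator into $\Sigma^2\times\mathbb R^4$. Differentiating the system shows that $(\xi,g)\in\mathcal O(\epsilon^n\rho)$. With $\Psi_{n+1}=\Psi_n+\xi$ and $f_{n+1}=f_n+g$,

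$$
r_{n+1}=\bigl[F(\Psi_n+\xi)-F(\Psi_n)-F'(\Psi_0)\xi\bigr]-f_{n+1}\cdot\partial_z\xi-g\cdot\partial_z(\Psi_n-\Psi_0).
$$

Each of the three terms lies in $\mathcal O(\epsilon^{n+1}\rho)$, because $\rho\lesssim\epsilon^2$. After finitely many steps we obtain $\Psi$ and $f$ with

$$
F(\Psi)=f\cdot e+r,\qquad \Psi-\Psi_0,\ f-f_0\in\mathcal O(\rho),\qquad r\in\mathcal O(\epsilon\nu), \tag{12}
$$

where $e_j=\partial_j\Psi$. Note that $e_j=\partial_j\Psi_0+O(\epsilon)$ and that the unscaled second derivatives of $\Psi$ are bounded. In particular, Eq. (11) holds with $\Psi$ in place of $\Psi_0$.

We write $L=\mathcal E''(\Psi)$ and $\mathcal D=f\cdot\partial_z$, and set $\Psi_*=\Psi(0,\kappa,a_0,0)$. The stated bound on $\Psi_*-P_{a_0}$ follows from $\rho(a_0)\lesssim\omega^2\ell$.

*Step 3: energy and force.* Let $h(z)=\mathcal E(\Psi(z))$. Since $\mathcal E'(\Psi_0)\in\mathcal O(\epsilon)$, we have $h-\mathcal E(\Psi_0)\in\mathcal O(\epsilon\rho)$. Expanding the quartic term gives

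$$
\mathcal E(\Psi_0)=2\mathcal E(\phi)-\langle\mathcal E'(\phi),\mathsf R\phi\rangle+\langle|\phi|^2\phi,\mathsf R\phi\rangle+O\!\left(\int|\phi|^2|\mathsf R\phi|^2\right).
$$

By Eq. (10), the second and fourth terms are $O(\epsilon\ell^3\rho)$. By Eq. (3), the third is

$$
\int\cos(2vx)\,Q_k^3(x-a,y)\,Q_k(x+a,y)=\kappa c_Q^2e^{-2\kappa a}+O(\sigma\rho).
$$

These estimates also hold after one derivative in $a$. With $E(k)=2\mathcal E(Q_k)$, we obtain

$$
h=E(k)+M(k)\left[\tfrac12v^2+U(a)\right]+O(\sigma\rho),\qquad \partial_ah=M(k)U'(a)+O(\sigma\rho). \tag{13}
$$

Equation (2) gives $E'(\kappa)=O(\omega^2)$.

Equation (12) also says that $\mathcal E'(\Psi)=i(f\cdot e+r)$. It follows that

$$
|\partial_zh|\lesssim\epsilon,\qquad \mathcal Dh=O(\nu),\qquad \partial_ah=\sum_jf^j\langle ie_j,e_a\rangle+O(\nu). \tag{14}
$$

The coefficients in the last sum are

$$
\langle ie_v,e_a\rangle=-M(k)+O(\rho/\epsilon),\qquad \langle ie_\theta,e_a\rangle=O(\ell\rho),\qquad \langle ie_k,e_a\rangle=O(\epsilon).
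$$

They multiply $f^v=O(\omega\epsilon+\rho)$, $f^\theta=O(\epsilon)$ and $f^k=O(\rho)$, respectively. Comparison with Eq. (13) gives

$$
f^v=-U'(a)+O(\sigma\rho). \tag{15}
$$

*Step 4: persistence for all time.* As in Ref. [15], we use the implicit function theorem to write

$$
u=\Psi(z)+w,\qquad \langle Je_j,w\rangle=0 .
$$

Initially $z=(0,\kappa,a_0,0)+O(\eta)$ and $\|w\|_\Sigma\lesssim\eta$. The decomposition continues while $z\in D$ and $\|w\|_\Sigma\le\epsilon^{2/3}$.

We have $\|\Psi\|^2=2M(k)+O(\ell\rho)$. Also $\langle\Psi,w\rangle=O(\rho\|w\|)$, because $Je_\theta=\Psi+O(\rho)$. Conservation of $\|u\|$ and $M'(\kappa)>0$ therefore give

$$
|k-\kappa|\lesssim\ell^2\rho+\|w\|^2 . \tag{16}
$$

Orthogonality gives $\langle\mathcal E'(\Psi),w\rangle=O(\nu)$, so

$$
\mathcal E(u)=h(z)+\tfrac12\langle Lw,w\rangle+O(\nu+\|w\|_\Sigma^3). \tag{17}
$$

Conservation of $\mathcal E$, with Eqs. (13) and (16), now yields

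$$
M\left[\tfrac12v^2+U(a)-U(a_0)\right]+\left(\tfrac12+o(1)\right)\langle Lw,w\rangle=O(\sigma\rho+\sigma\omega^2\ell). \tag{18}
$$

The right side is $o(\epsilon^2)$, and $U(a_0)=(\frac12+o(1))\epsilon^2$. By Eqs. (11), (16) and (18), $z$ stays strictly inside $D$ and $\|w\|_\Sigma\lesssim\epsilon$. The decomposition thus continues for all time, which proves (a).

This does not prevent the oscillation from losing its energy to $w$. To exclude that, put

$$
\zeta=\dot z-f(z),\qquad \mathcal R=\mathcal E'(\Psi+w)-\mathcal E'(\Psi)-Lw .
$$

The remainder satisfies

$$
\dot w=JLw+r+J\mathcal R-\zeta\cdot e . \tag{19}
$$

Differentiating Eq. (12) gives $JLe_j=\mathcal De_j+(\partial_jf)\cdot e+\partial_jr$. Hence $\langle J\mathcal De_j+Le_j,w\rangle=O(\nu)$. These are the terms linear in $w$, and free of $\zeta$, in the time derivative of $\langle Je_j,w\rangle=0$. What remains is a uniformly invertible linear system for $\zeta$, and so

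$$
|\zeta|\lesssim\nu+\|w\|^2+\|w\|_{L^3}^3 . \tag{20}
$$

*Step 5: the quasiparticle number.* We construct a symmetric operator $G(z)\in\mathcal O(1)$ on $L^2$, with $G\gtrsim1$, such that

$$
\langle(\mathcal DG)w,w\rangle+2\langle Gw,JLw\rangle=O(\nu)\|w\|^2\quad\text{if }\langle Je_j,w\rangle=0\text{ for all }j. \tag{21}
$$

First consider any operator $K=H-\mu+V\gtrsim1$, with $V$ bounded and symmetric, and put $A=JK$. For real $\lambda$, the operator $\lambda-A$ is invertible by the Lax–Milgram lemma. Pairing $(\lambda-A)w$ with $Jw$, and for large $|\lambda|$ with $w$, gives $\|(\lambda-A)^{-1}\|\lesssim(1+|\lambda|)^{-1}$. Define

$$
S=\frac1\pi\,\mathrm{p.v.}\!\int_{\mathbb R}(\lambda-A)^{-1}d\lambda
=J+\frac1\pi\int_{\mathbb R}(\lambda-A)^{-1}JV\bigl(\lambda-J(H-\mu)\bigr)^{-1}d\lambda .
$$

The last integral converges in norm. Thus $S$ is bounded on $L^2$ and is a smooth function of $V$ with bounded derivatives.

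On $\Sigma$ with the inner product $\langle K\cdot,\cdot\rangle$, the operator $A$ is skew-adjoint and $S=A|A|^{-1}$. Hence $S^2=-1$, and

$$
G[K]=-JS=K|A|^{-1}
$$

is symmetric, nonnegative and maps $\Sigma$ into itself. It satisfies

$$
GJG=J,\qquad \langle Gw,JKw\rangle=-\langle KSw,w\rangle=0 . \tag{22}
$$

The first identity bounds $G^{-1}$, so $G\gtrsim1$. Physically, $\langle Gw,w\rangle$ counts the Bogoliubov quasiparticles of $K$.

Now let

$$
K_0=L+C\sum_j\langle Je_j,\cdot\rangle\,Je_j .
$$

By Eq. (11), $K_0\gtrsim1$ for a large fixed $C$. Moreover $K_0w=Lw$ under the orthogonality conditions. Adapting the superadiabatic iteration of Refs. [16], we define

$$
G_n=G[K_n],\qquad K_{n+1}=K_0+\tfrac12(\mathcal DG_n)JG_n .
$$

Differentiating $G_nJG_n=J$ gives $(\mathcal DG_n)JG_n=-G_nJ\,\mathcal DG_n$, so $K_{n+1}$ is symmetric. It differs from $K_0$ by $\mathcal O(\epsilon)$, so it is still uniformly positive.

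If $K_n-K_{n-1}\in\mathcal O(\epsilon^n)$, then the same is true of $G_n-G_{n-1}$. Because $\mathcal D$ gains a factor $\epsilon$, induction gives $K_{n+1}-K_n\in\mathcal O(\epsilon^{n+1})$.

Finally, $G_nJ(\mathcal DG_n)JG_n=\mathcal DG_n$. Together with Eq. (22), this gives

$$
\langle(\mathcal DG_n)w,w\rangle+2\langle G_nw,JK_0w\rangle=2\langle G_nw,J(K_{n+1}-K_n)w\rangle .
$$

Taking $G=G_n$ for a sufficiently large fixed $n$ proves Eq. (21).

*Step 6: the radiation stays small.* Let $\mathcal N=\langle G(z)w,w\rangle$, which is comparable to $\|w\|^2$. We have $\|\partial_zG\|\lesssim1/\epsilon$ and $\|w\|\lesssim\epsilon$. Equations (19) and (21) therefore give

$$
|\dot{\mathcal N}|\lesssim\|w\|\,\bigl(\nu+|\zeta|+\|\mathcal R\|\bigr). \tag{23}
$$

The Gagliardo–Nirenberg inequalities give

$$
\|\mathcal R\|\lesssim\|w\|^{1/2}\|w\|_\Sigma^{3/2}+\|w\|_\Sigma^3,\qquad \|w\|_{L^3}^3\lesssim\|w\|^{3/2}\|w\|_\Sigma^{3/2}.
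$$

Suppose that $\|w\|\le C_1\eta$ and $\|w\|_\Sigma\le\eta^{1/2}$ up to some time $t\le t_\eta$. Equation (20) gives $|\zeta|\lesssim C_1^2\eta^2$, and Eq. (14) then gives $|\dot h|\lesssim C_1^2\epsilon\eta^2$. By Eqs. (11) and (17),

$$
\|w\|_\Sigma^2\lesssim\eta^2+C_1^2\epsilon\eta^2t_\eta\lesssim C_1^2c_0\,\eta^{10/7}\epsilon^{4/7}. \tag{24}
$$

This improves the second assumption. It also gives $\|\mathcal R\|\lesssim C_1^2c_0^{3/4}\eta^{11/7}\epsilon^{3/7}$. Integrating Eq. (23) for $\sqrt{\mathcal N}$, we find

$$
\|w\|\le C\eta+CC_1^2c_0^{7/4}\eta+o(\eta).
$$

Choosing $C_1$ large and then $c_0$ small improves the first assumption. Hence, throughout $[0,t_\eta]$,

$$
|\zeta|\lesssim\eta^2,\qquad \|w\|_\Sigma^2\le\sigma\omega^2 .
$$

*Step 7: the period.* For any $t_0\in[0,t_\eta]$, let $\tilde a(t)=a(t_0)+\int_{t_0}^tf^a\,dt'$. Then $|\tilde a-a|\le\omega^2$ for times in $[0,t_\eta]$ with $|t-t_0|\le\omega^{-3/2}$. Since $f^a-v\in\mathcal O(\rho)$, we have $\mathcal Df^a=f^v+O(\epsilon\rho)$. Equations (15) and (18) become

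$$
\ddot{\tilde a}=-U'(\tilde a)+O(\sigma\rho),\qquad \tfrac12\dot{\tilde a}^2+U(\tilde a)=U(a_0)+O(\sigma\rho+\sigma\omega^2\ell). \tag{25}
$$

The force is determined by

$$
U'(a_*+s)=\omega^2\left[s+a_*(1-e^{-2\kappa s})\right], \tag{26}
$$

which is increasing and concave in $s$. Therefore $U(a_0)-U(a_*)\gtrsim\omega^2a_0(a_0-a_*)$. It follows that $a_*-b_0\gtrsim1$, and that the speed at $a_*$ is $u_0\gtrsim\epsilon\ell^{-1/2}$.

Put $\vartheta=\ell/a_0$ on the outer side of $a_*$ and $\vartheta=1$ on the inner side. By Eqs. (25) and (26), $\dot{\tilde a}$ can vanish only within $O(\sigma\vartheta)$ of $a_0$ or $b_0$. The force points towards $a_*$ at such points, so $\tilde a$ swings between the two neighbourhoods.

For a turning point $b$, and $a$ between $a_*$ and $b$, we claim that

$$
\left|\int_a^b\rho\,da'\right|\lesssim\vartheta\,[U(b)-U(a)]. \tag{27}
$$

On the outer side $\rho\lesssim\omega^2\ell$, while concavity makes the mean of $U'$ on $[a,b]$ at least $U'(b)/2\gtrsim\omega^2a_0$. On the inner side $\rho\lesssim e^{-2\kappa a'}$ and

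$$
|U'(a')|\gtrsim e^{-2\kappa a'}\left[1-e^{-2\kappa(a_*-a')}\right].
$$

The bracket decreases with $a'$. Its mean on $[b,a]$ with weight $e^{-2\kappa a'}$ is thus at least its mean on $[b,a_*]$, which is $\gtrsim1$. This proves Eq. (27).

Integrating the first of Eqs. (25) from the turning point now gives

$$
\tfrac12\dot{\tilde a}^2=[1+O(\sigma\vartheta)]\,[U(b)-U(\tilde a)].
$$

The travel time between $b$ and $a_*$ is consequently $[1+O(\sigma\vartheta)]\,\tau(b)$, where

$$
\tau(b)=\left|\int_{a_*}^b\frac{da}{\sqrt{2[U(b)-U(a)]}}\right| .
$$

By Eq. (26), $sU''/U'$ at $a_*+s$ is at most 1 for $s>0$ and at most $1+2\kappa|s|$ for $s<0$. Rescaling the integral to $[0,1]$ therefore gives $|\tau'(b)|\lesssim\tau(b)$. We may thus replace $b$ by $a_0$ or $b_0$, with the same relative error.

Since $U''\ge\omega^2$, we have $\tau\le\pi/(2\omega)$. Convexity of $U$ also gives $\tau(b_0)\le2(a_*-b_0)/u_0\lesssim\ell^{3/2}/\epsilon$. The four legs of a cycle add up to

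$$
2\tau(a_0)+2\tau(b_0)+O(\sigma\ell^{3/2}/\epsilon)=T+O(\omega^\gamma/\epsilon).
$$

Replacing $\tilde a$ by $a$ changes the crossing times by only $O(\omega^2/u_0)$. This proves the first of Eqs. (9).

For the second we must bound the shift from below. Consider the orbit of Eq. (4) starting at $b_0$, and put $s=a-b_0$ and $u_1^2=2Be^{-2\kappa b_0}$. Equation (27) and convexity give

$$
\dot a^2\gtrsim u_1^2\min(1,s)\quad(a\le a_*),\qquad \dot a^2\gtrsim u_1^2\,\frac{a_0-a}{a_0-a_*}\quad(a\ge a_*).
$$

Hence $t\lesssim(1+s)/u_1$, and Eq. (6) gives

$$
0\le b_0-a_w\lesssim\int(1+s)e^{-2\kappa s}\,\frac{u_1\,ds}{\dot a}\lesssim1 .
$$

As $b_0\gtrsim\ell$, it follows that $\pi/\omega-T=(2/\omega)\arcsin(a_w/a_0)\gtrsim\ell/\epsilon$. Also $\omega T\gtrsim\ell^{-1/2}$, because $a_w/a_0\le a_*/(a_*+d)$. Both the numerator and the denominator of $\Delta\omega/\omega=(\pi/\omega-T)/T$ are therefore determined with relative error $O(\omega^\gamma)$. This completes the proof. ∎

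The same bounds give Eq. (8). As $a_0-a_*\to\infty$, the trap force becomes negligible near $b_0$, and $s\to\kappa^{-1}\ln\cosh(\kappa u_1t)$. Dominated convergence in Eq. (6) yields

$$
b_0-a_w\to\frac1\kappa\int_0^\infty\xi\,\mathrm{sech}^2\xi\,d\xi=\frac{\ln2}{\kappa}.
$$

Since $a_*-b_0=O(\ln(a_0-a_*))$, energy conservation gives $u_1^2\sim\omega^2(a_0^2-a_*^2)$. Substituting $b_0=(2\kappa)^{-1}\ln(2B/u_1^2)$ proves Eq. (8).

We now turn to the 3D soliton itself and verify (S) for small $\kappa$. Writing $Q=\kappa W(s,y)$ with $s=\kappa x$ turns Eq. (2) into

$$
W=\Gamma_\kappa W^3,\qquad \Gamma_\kappa=\left[\tfrac12(1-\partial_s^2)+\kappa^{-2}(H_\perp-1)\right]^{-1}.
$$

As $\kappa\to0$, the operator $\Gamma_\kappa$ tends to $2(1-\partial_s^2)^{-1}|\chi\rangle\langle\chi|$ and $\kappa\partial_\kappa\Gamma_\kappa$ tends to zero. Both limits hold in norm, as maps from $L^2$ to the energy space. The implicit function theorem on even functions continues the limiting solution $\sqrt{2\pi}\,\chi\,\mathrm{sech}\,s$, and gives $M'(\kappa)=4\pi+o(1)$.

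The Birman–Schwinger operator $3W\Gamma_\kappa W$ converges in norm to its 1D limit, whose nonzero eigenvalues $3,1,\frac12,\dots$ are simple. The eigenvalues 3 and 1 persist exactly, with eigenfunctions $W^2$ and $W\partial_sW$. The first shows that $W$ is a ground state of $\Gamma_\kappa^{-1}-W^2$, and hence positive. The second, together with the eigenvalue count, gives the spectral part of (S).

The proof also applies to the cubic–quintic approximation of 3D effects [17] used in Ref. [4]. Take the 1D nonlinearity $-|\psi|^2\psi-\beta|\psi|^4\psi$ with $\beta\ge0$, and replace $H_\perp$ by 1. Then $Q^3$ becomes $Q^3+\beta Q^5$ in the formulae above, and the higher powers of $w$ are harmless because $\|w\|_{L^\infty}\lesssim\|w\|_\Sigma$. With $\lambda^2=8\beta\kappa^2/3$,

$$
Q^2=\frac{2\kappa^2}{1+\sqrt{1+\lambda^2}\cosh2\kappa x},\qquad M=2\kappa\,\frac{\arctan\lambda}{\lambda},\qquad B=\frac{2\kappa^2\lambda}{\sqrt{1+\lambda^2}\,\arctan\lambda}. \tag{28}
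$$

Here (S) holds for every $\kappa$, by Sturm's theorem and $M'>0$, so the frequency law is fully explicit. At fixed atom number the quintic term increases $\kappa$ by a relative amount $\lambda^2/3$, to leading order. It therefore affects the shift of widely separated slow solitons as well as that of molecules.

In conclusion, we have proved that Eq. (5) gives the frequency of slowly colliding out-of-phase solitons in the 3D GPE, from the molecular regime to large separations. The transverse structure enters only through the decay rate $\kappa$ and the coefficient $B$, both of which are fixed by a single stationary soliton. The pair never collapses, and for prepared states its period persists for longer than any fixed power of $1/\omega$.

The theorem is asymptotic, and we have not computed how small $\omega$ must be. It does not cover fast collisions or in-phase molecules. It also requires odd initial states. Without that symmetry the relative phase is a second slow degree of freedom, whose stability remains to be determined.
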